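# Perfect hypergraphs: forbidden subhypergraphs and sharp clique-cover bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky and Kalai characterized the doubly perfect hypergraphs whose links are perfect, and suggested that a description of all doubly perfect hypergraphs could be out of reach. We give this description, with the complete list of minimal forbidden induced subhypergraphs. We also solve their problem on $\chi^c$-boundedness. The answer is negative in every uniformity $k\ge3$, and we find the exact independence number at which boundedness fails. For $k=3$ we prove the Lovász-type inequality $|V|=O_\alpha(\omega^{\lfloor\log_2\alpha\rfloor})$, whose exponent is optimal for every $\alpha$.

## 1. Introduction

### Definitions

A *$k$-graph* is a finite $k$-uniform hypergraph, and $k\ge3$ throughout. A set of vertices is a *clique* if all its $k$-subsets are edges, and *independent* if none is. The largest sizes of such sets are $\omega(G)$ and $\alpha(G)$. Let $\theta(G)$ be the least number of cliques covering $V(G)$, and write $\theta(U)=\theta(G[U])$. In graphs we say *stable* instead of independent. The words "contains" and "-free" refer to induced copies. We write $S+v$ for $S\cup\{v\}$.

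For $X\subseteq V(G)$, the hypergraph $\operatorname{lk}_G(X)$ on $V(G)\setminus X$ has as edges the sets $Y$ with $X\cup Y\in E(G)$. When $|X|=k-2$ this is a graph, denoted $L_X$. By a *link* we always mean one of these graphs.

The following notions are from [3]. A colouring of the $(k-1)$-sets is *proper* if no edge has all its $(k-1)$-subsets of one colour.

- $G$ is *$C_\omega$-perfect* if, for every induced $G'$ and every $X\subseteq V(G')$ with $|X|\le k-2$, some proper $(\omega(G')-k+2)$-colouring of $G'$ restricts to a proper colouring of $\operatorname{lk}_{G'}(X)$.
- $G$ is *doubly perfect* if $G$ and its complement $G^c$ are $C_\omega$-perfect.
- $G$ is *clique friendly* if every $k+1$ vertices span either $k+1$ edges or at most two.
- $G$ is *$H$-perfect* if all its links are perfect, and *$H_\omega$-perfect* if it is also clique friendly.

A *cocycle* is a 3-graph in which every four vertices span an even number of edges. Equivalently, it is $co(F)$ for some graph $F$, where the edges of $co(F)$ are the triples spanning an odd number of edges of $F$.

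### Previous results

Chudnovsky and Kalai [3] proved
$$H_\omega\text{-perfect}\ \Longrightarrow\ C_\omega\text{-perfect}\ \Longrightarrow\ \text{clique friendly}.$$
They showed that doubly perfect $k$-graphs are complete or empty for $k\ge4$, and are cocycles for $k=3$. They proved that $H$-perfect cocycles are doubly perfect, and characterized the graphs $F$ for which $co(F)$ is $H$-perfect (the *pure* graphs).

They left open the characterization of all doubly perfect 3-graphs [3, §3.2]. They also asked whether $H_\omega$-perfect, or even $C_\omega$-perfect, $k$-graphs are *$\chi^c$-bounded*, that is, whether $\theta$ is bounded by a function of $\alpha$ [3, §4.1]. I know of no later work on either question.

On the size of cliques, Axenovich, Bradač, Gishboliner, Mubayi and Weber [1] proved that clique-friendly 3-graphs with $\alpha\le3$ satisfy $|V|=O(\omega)$. For $C_\omega$-perfect 3-graphs and general $\alpha$, the standard Erdős–Rado greedy argument gives $|V|\le\omega^{\alpha-1}$.

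### New results

Let $D_i$ be the 3-graph with four vertices and $i$ edges. For $t\ge2$, let $O_t$ be the cocycle of the graph consisting of $C_{2t+1}$ and an isolated vertex, called the *apex*.

**Theorem 1.** *For a 3-graph $G$ the following are equivalent.*

*(a) $G$ is doubly perfect.*

*(b) $G$ is an $H$-perfect cocycle.*

*(c) $G$ contains none of $D_1$, $D_3$, $O_t$, $O_t^c$ $(t\ge2)$.*

*Every hypergraph listed in (c) is a minimal obstruction. Double perfection can be tested in polynomial time, whereas testing $C_\omega$-perfection of 3-graphs is NP-hard.*

Thus $co(F)$ is doubly perfect if and only if $F$ is pure, and the hypothesis of $H$-perfection can be removed from the characterization in [3].

This also corrects the caption of Figure 2 of [3], which asserts that a doubly perfect cocycle can have $C_7$ as a link. Such a cocycle contains $O_3$. But $O_3^c$ has clique number 4 and the 4-chromatic link $\overline{C_7}$, so it is not $C_\omega$-perfect.

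For the second question, put
$$a_3=4,\qquad a_k=k-1+(k-3)\Big\lfloor\frac{k-1}{2}\Big\rfloor\quad(k\ge4).$$

**Theorem 2.** *For every $k\ge3$, the $C_\omega$-perfect $k$-graphs with $\alpha<a_k$ have bounded $\theta$. There are $H_\omega$-perfect $k$-graphs with $\alpha=a_k$ and arbitrarily large $\theta$.*

Behind this is the fact that there is only one obstruction to boundedness. Let $K_{m\times m}$ be the complete multipartite graph with $m$ parts of size $m$.

**Theorem 3.** *A class of $C_\omega$-perfect $k$-graphs with bounded $\alpha$ has bounded $\theta$ if and only if, for some $m$, no link of any member contains $K_{m\times m}$.*

For $k=3$ we determine the exact order of growth. The result is an analogue of the inequality $|V|\le\alpha\omega$ for perfect graphs.

**Theorem 4.** *Let $a\ge2$ and $d=\lfloor\log_2a\rfloor$. Every $C_\omega$-perfect 3-graph $G$ with $\alpha(G)\le a$ satisfies*
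$$|V(G)|=O_a\big(\omega(G)^d\big),\qquad \theta(G)=O_a\big(\omega(G)^{d-1}\big).$$
*For every $q\ge3$ there is an $H_\omega$-perfect 3-graph with $\alpha\le a$, $\omega=q$, $|V|=q^d$ and $\theta\ge q^{d-1}$.*

## 2. Tools

Besides Ramsey's theorem, its product version, and the results of [3] quoted above, we use the following.

**Strong Perfect Graph Theorem** [4]. A graph is perfect if and only if it contains no odd hole $C_{2t+1}$ and no odd antihole $\overline{C_{2t+1}}$, $t\ge2$. This can be tested in polynomial time [2].

**Chudnovsky–Scott–Seymour theorem** [5]. For all graphs $F,J$ there is $c$ such that every graph containing neither $F$ nor $J$ has a vertex partition into at most $c$ parts of the following kind. Each part is a single vertex, or is $F'$-free for some component $F'$ of $F$, or is $J'$-free for some anticomponent $J'$ of $J$. (An anticomponent is the complement of a component of $\overline J$.)

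**Rödl's theorem** [6]. For every graph $F$ and $\varepsilon>0$ there is $\rho\in(0,1)$ such that every $F$-free graph on $n$ vertices has a set $W$ of at least $\rho n$ vertices on which the graph or its complement has maximum degree at most $\varepsilon|W|$. (This standard form follows from the edge-density form by deleting vertices of large degree.)

By definition, a $C_\omega$-perfect $k$-graph satisfies
$$\chi(L_X[U])\le\omega(G[X\cup U])-k+2\tag{1}$$
for every link $L_X$ and every $U\subseteq V(G)\setminus X$.

Let $K_k^-$ be the graph $K_k$ minus an edge. Part (i) of the next lemma is in [3].

**Lemma 5.** *Let $G$ be a clique-friendly $k$-graph.*

*(i) If $Q$ is a clique of $L_X$, then $X\cup Q$ is a clique of $G$.*

*(ii) A $k$-set that induces $K_k^-$ in some link is not an edge of $G$.*

*Proof.* (i) We show that each $k$-set $S\subseteq X\cup Q$ is an edge, by induction on $|S\cap Q|$. This is clear if $|S\cap Q|=2$. Otherwise take $x\in X\setminus S$. Deleting from $S+x$ any vertex of $S\cap Q$ leaves an edge. So $S+x$ spans at least three edges and is a clique.

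(ii) Write the set as $Q+u+v$, where $uv$ is its only non-edge in $L_X$. By (i), $(X\cup Q)+u$ and $(X\cup Q)+v$ are cliques. Let $Y,Y'$ be $(k-2)$-subsets of $X\cup Q$ with $|Y\cup Y'|=k-1$. The $(k+1)$-set $(Y\cup Y')+u+v$ spans the two edges obtained by deleting $u$ or $v$. Hence $Y+u+v$ is an edge if and only if $Y'+u+v$ is. Now pass from $X$ to $Q$ one vertex at a time, and recall that $X+u+v$ is not an edge. ∎

## 3. Proof of Theorem 1

**Lemma 6.** *No link of a $C_\omega$-perfect 3-graph contains an odd antihole. In particular, no link contains $C_5$.*

*Proof.* Suppose $L_x[C]\cong\overline{C_{2t+1}}$ with $t\ge2$, and let $Z$ be a clique of $G[C+x]$. If $x\in Z$, then $Z\setminus\{x\}$ is a clique of $L_x[C]$, so $|Z|\le t+1$.

If $x\notin Z$, then $L_x[Z]$ contains no three-vertex path, by Lemma 5(ii). Its complement is therefore a complete multipartite induced subgraph of $C_{2t+1}$. Such a subgraph is edgeless or has at most three vertices, so $|Z|\le\max(t,3)\le t+1$.

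Now (1) gives $\chi(L_x[C])\le t$. But $\chi(\overline{C_{2t+1}})=t+1$. ∎

**The equivalences.** Suppose $G$ is doubly perfect. Then $G$ and $G^c$ are clique friendly, so $G$ is a cocycle. By Lemma 6 applied to $G$ and $G^c$, the links of $G$ contain no odd antihole and no odd hole. Hence they are perfect. This proves (a)⇒(b), and (b)⇒(a) is in [3].

A 3-graph is a cocycle exactly when it contains neither $D_1$ nor $D_3$. By parity, a cocycle is determined by the link of any one vertex. So a cocycle contains $O_t$ if and only if some link contains $C_{2t+1}$, and likewise for the complements. The Strong Perfect Graph Theorem gives (b)⇔(c).

**Minimality.** Cocycles do not contain $D_1$ or $D_3$. By complementation, it suffices to show that $O_t$ does not properly contain any $O_s$ or $O_s^c$.

A proper induced subhypergraph of $O_t$ of even order misses a vertex of the cycle. It is therefore the cocycle of a bipartite graph, and can be partitioned into two independent sets. We check that $O_s$ and $O_s^c$ cannot.

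By the count in Lemma 6, an independent set of $O_s$ has size at most $s+1$ if it includes the apex, and at most $\max(s,3)$ otherwise. A clique of $O_s$ has size at most 3 if it includes the apex. Otherwise it induces a disjoint union of at most two complete graphs in the cycle, so it has size at most 4. As $|V(O_s)|=2s+2$, this settles $s\ge3$.

For $s=2$ we have $O_2\cong O_2^c$, and independent sets have size at most 3. The complement of any independent triple through the apex is an edge, so again there is no such partition.

**Complexity.** Condition (b) can be tested in polynomial time by [2].

For hardness, first note that (1) is also sufficient for a 3-graph to be $C_\omega$-perfect, by the colouring used in [3]. Given an induced $G'$ and a vertex $x$, order $V(G')$ with $x$ first. Properly colour each link of $G'$ with $\omega(G')-1$ colours. Then give each pair $u<v$ the colour of $v$ in the link of $u$.

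We also use the following observation, which holds because triangles sharing a pair must have the same colour.

(∗) *If some pairs of a set are coloured, the monochromatic triangles form a clique-friendly 3-graph. Its cliques of size at least three are monochromatic.*

We reduce from graph 3-colourability. Given a graph $F$, form $F'$ by replacing each edge $e=uv$ as follows. Put $z_0=u$ and add a new set $Z_e=\{z_1,z_2,z_3,z_4\}$. For each $i=1,\dots,4$, add two adjacent new vertices joined to both $z_{i-1}$ and $z_i$, forming a diamond. Finally add the edge $z_4v$. The graph $F'$ is $K_4$-free, and it is 3-colourable exactly when $F$ is.

Add a vertex $x$. Colour red the edges of $F'$ and all pairs through $x$. Colour blue the pairs inside each $Z_e$. Let $G$ consist of the monochromatic triangles, so that $L_x=F'$ and $\omega(G)\le4$.

By (∗) and Lemma 5(i), inequality (1) holds whenever the graph on its left side is perfect. Every link other than $L_x$ is perfect, being a disjoint union of a cone over a forest, isolated vertices, and possibly a triangle.

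Now let $U\subseteq V(F')$. If $U$ includes no $Z_e$, then every cycle of $F'[U]$ lies in one diamond, so $F'[U]$ is perfect. Otherwise $\omega(G[U+x])=4$, and (1) says that $F'[U]$ is 3-colourable. Thus $G$ is $C_\omega$-perfect if and only if $F$ is 3-colourable. ∎

## 4. Two constructions

**Construction A** ($k=3$). For distinct $u,v\in[q]^d$, let $\Delta(u,v)$ be the first coordinate in which they differ. Take as edges the monochromatic triangles of this classical colouring.

By (∗), the 3-graph is clique friendly. The link of $x$ is the disjoint union of the graphs induced on the sets $\{u:\Delta(x,u)=i\}$. Each of these is complete multipartite, with parts given by the $i$th coordinate. So the 3-graph is $H_\omega$-perfect.

Its clique number is $q$, so $\theta\ge q^{d-1}$. An independent set takes at most two values in the first coordinate, so induction on $d$ gives $\alpha\le2^d$. This proves the last sentence of Theorem 4. With $d=2$ it gives $\alpha\le a_3$ and $\theta\ge q$.

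**Lemma 7.** *If a link of a clique-friendly $k$-graph $G$ contains $K_{m\times m}$, then $\theta(G)\ge m/(k-2)$.*

*Proof.* By Lemma 5(ii), a clique of $G$ inside this copy either has at most one vertex in each part or meets at most $k-2$ parts. So it covers at most $(k-2)m$ of the $m^2$ vertices. ∎

**Construction B** ($k\ge4$). Take $q\ge k$ disjoint classes of size $q$. A $k$-set is an edge if it meets at most two classes (first kind) or exactly $k$ classes (second kind).

Consider a $(k+1)$-set meeting $j$ classes.

- If $j\le2$ or $j=k+1$, it is a clique.
- If $j=3$, an edge arises only by deleting a vertex that is alone in its class. There are at most two such vertices.
- If $3<j<k$, it spans no edge.
- If $j=k$, it spans exactly two edges.

So the $k$-graph is clique friendly.

Let $|X|=k-2$. If $X$ lies in one class, then $L_X$ is a clique completely joined to a disjoint union of cliques. Otherwise, edges of the first kind contribute at most one clique, lying in the classes met by $X$. Edges of the second kind contribute at most one complete multipartite graph, on the other classes. In all cases $L_X$ is perfect.

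An independent set meets at most $k-1$ classes and has at most $k-1$ vertices in any two of them together. All its intersections with the classes, except the largest, therefore have size at most $\lfloor(k-1)/2\rfloor$. Hence $\alpha\le a_k$.

Finally, if $X$ meets $k-2$ classes, then $L_X$ contains $K_{m\times m}$ with $m=q-k+2$. By Lemma 7, $\theta\to\infty$ as $q\to\infty$.

## 5. Sparse links give independent sets

Both upper bounds use the following version of the Erdős–Rado greedy argument. Call a function $\mu$ on the subsets of $V(G)$ a *size* if it is monotone and subadditive, $\mu(\emptyset)=0$, and $\mu(\{v\})\le1$ for all $v$. A set $W$ is *$\varepsilon$-sparse* in a link $L$ if
$$\mu(N_L(w)\cap W)\le\varepsilon\mu(W)\quad\text{for all }w\in W.$$

**Lemma 8.** *Given $k$, $a$ and a function $\delta:(0,1)\to(0,1)$, there is $M$ with the following property. Let $G$ be a $k$-graph with $\alpha(G)\le a$, and let $\mu$ be a size. Suppose that for every $\varepsilon\in(0,1)$, every link $L$, and every $U\subseteq V(L)$ with $\mu(U)\ge1/\delta(\varepsilon)$, some $W\subseteq U$ with $\mu(W)\ge\delta(\varepsilon)\mu(U)$ is $\varepsilon$-sparse in $L$. Then $\mu(V(G))\le M$.*

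*Proof.* We choose vertices $x_1,\dots,x_{a+1}$ while shrinking a set of candidates, initially $V(G)$. Round $i$ consists of the following steps.

- One *selection step*. Choose any candidate $x_i$. Delete it, and delete its neighbours in $L_Y$ for every $(k-2)$-set $Y\subseteq\{x_1,\dots,x_{i-1}\}$.
- One *thinning step* for each $(k-2)$-set $Y\subseteq\{x_1,\dots,x_i\}$ with $x_i\in Y$. Replace the candidate set by a subset that is sparse in $L_Y$, using the hypothesis.

If the process finishes, the chosen vertices form an independent set. Indeed, in any $k$ of them, the last two are nonadjacent in the link of the first $k-2$. So it suffices to show that the process finishes when $\mu(V(G))$ is large.

The sequence of step types, and its length $s$, depend only on $k$ and $a$. Define numbers backwards from $p_s=1$. If step $t$ is a selection, put $p_{t-1}=p_t/2$. If it is a thinning, put
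$$\varepsilon_t=\frac{p_t}{4s},\qquad p_{t-1}=p_t\,\delta(\varepsilon_t),$$
and use the parameter $\varepsilon_t$ in that step. Let $M=4/p_0^2$, and suppose $\mu(V(G))>M$.

Let $U_t$ be the candidate set after step $t$. We prove by induction that step $t$ can be performed and that
$$p_t\mu(U_t)\ge p_{t-1}\mu(U_{t-1}).$$
The earlier inequalities give $\mu(U_{t-1})\ge p_0\mu(V(G))>4/p_0$.

For a thinning step we have $p_0\le\delta(\varepsilon_t)$. So the hypothesis applies and gives the inequality.

For a selection step, each relevant $Y$ was treated in a thinning step $r<t$. The neighbours deleted on account of $Y$ have $\mu$-value at most
$$\varepsilon_r\mu(U_r)=\frac{p_r\mu(U_r)}{4s}\le\frac{\mu(U_{t-1})}{4s}.$$
There are at most $s$ such sets $Y$. Also $\mu(\{x_i\})\le1\le\mu(U_{t-1})/4$. Hence $\mu(U_t)\ge\mu(U_{t-1})/2$, as required. ∎

## 6. Proof of Theorem 3

Necessity is Lemma 7. For sufficiency, fix $k$, $a$ and $m\ge2$. Let $G$ be a $C_\omega$-perfect $k$-graph with $\alpha(G)\le a$ whose links are $K_{m\times m}$-free. All constants in this section depend only on $k,a,m$.

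**Lemma 9.** *There is a constant $b\ge1$ such that $\theta(U)\le b$ whenever $L_X[U]$ has no stable set of size $m$, for some link $L_X$.*

*Proof.* Put $L=L_X[U]$ and $N=4m+R(k-2,m)$, where $R$ is the graph Ramsey number. We claim that in $L$ the common neighbourhood of any $N$-vertex clique $Q$ induces a perfect graph.

Otherwise it contains an odd hole or antihole $C$, and $\chi(L[Q\cup C])>\omega(L[Q\cup C])$. By (1), $G$ has a clique $Z\subseteq Q\cup C$ with
$$|Z|>\omega(L[Q\cup C])\ge N.$$
Thus $Z$ has two vertices $u,v$ that are nonadjacent in $L$.

A hole of $L$ has fewer than $2m$ vertices. So, whether $C$ is a hole or an antihole, each of $u,v$ has at most $2m$ non-neighbours in $Q\cup C$. At least $N-4m$ vertices of $Z$ are therefore adjacent to both, and among them is a $(k-2)$-clique of $L$. Together with $u,v$ it induces $K_k^-$, contradicting Lemma 5(ii). This proves the claim.

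We now show, by induction on $N$, that a graph with no stable $m$-set in which common neighbourhoods of $N$-cliques are perfect is covered by $m^{N+1}$ cliques. For $N=0$ the graph is perfect, so fewer than $m$ cliques suffice. For $N>0$, take a maximal stable set. By induction, the closed neighbourhood of each of its vertices is covered by $m^N$ cliques, and these neighbourhoods cover the graph.

Cliques of $L$ are cliques of $G$ by Lemma 5(i), so $b=m^{N+1}$ works. ∎

Let $T_0$ be the graph with no vertices. Obtain $T_{h+1}$ from $2T_h$, the disjoint union of two copies of $T_h$, by adding a vertex adjacent to all others.

**Lemma 10.** *If $U$ induces $T_h$ in a link, then $\theta(U)\ge h/(k-2)$.*

*Proof.* For a partition of $V(T_h)$ into sets $Z_i$, let $g_i$ be the largest $g$ such that $T_h[Z_i]$ contains $T_g$. We claim that $\sum g_i\ge h$.

By induction, the two copies of $T_{h-1}$ give vectors $(g_i')$ and $(g_i'')$, each with sum at least $h-1$. If the vectors differ, their coordinatewise maximum has sum at least $h$. If they are equal, the set $Z_i$ that includes the added vertex has $g_i\ge g_i'+1$. This proves the claim.

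Since $T_{k-1}$ contains $K_k^-$, Lemma 5(ii) gives $g_i\le k-2$ whenever $Z_i$ is a clique of $G$. ∎

**Lemma 11.** *There is a constant $\ell$ such that all links of $G$ are $T_\ell$-free.*

*Proof.* Choose $r$ so that every $k$-graph with $r$ vertices and $\alpha\le a$ has a clique of size $m+k-2$. Choose $h_1,\dots,h_r$ successively so that
$$h_j>(k-2)\,b\,2^{2^{s_j}},\qquad\text{where } s_j=r+\sum_{i<j}2^{h_i}.$$
Let $\ell=r+\max_j h_j$, and suppose a link contains $T_\ell$. Then it contains disjoint copies of $T_{h_1},\dots,T_{h_r}$, on vertex sets $U_1,\dots,U_r$.

For $j=r,r-1,\dots,1$ we choose $W_j\subseteq U_j$ and $x_j\in W_j$. Put
$$P_j=U_1\cup\dots\cup U_{j-1}\cup\{x_{j+1},\dots,x_r\},$$
so $|P_j|\le s_j$. Classify the vertices $u\in U_j$ according to which $(k-1)$-subsets of $P_j$ form an edge with $u$. There are at most $2^{2^{s_j}}$ classes. By Lemma 10, some class $W_j$ has $\theta(W_j)>b$. Choose any $x_j\in W_j$.

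Let $J$ be a set of $k$ indices, and let $w_j\in W_j$ for $j\in J$. Then
$$\{w_j:j\in J\}\in E(G)\iff\{x_j:j\in J\}\in E(G).\tag{2}$$
To see this, replace $w_j$ by $x_j$ in decreasing order of $j$. At each replacement the other $k-1$ vertices lie in $P_j$.

Some $m+k-2$ of the vertices $x_j$ form a clique. Let $X$ consist of $k-2$ of them. By (2), the sets $W_j$ belonging to the other $m$ are completely joined to each other in $L_X$. By Lemma 9, each includes a stable $m$-set of $L_X$. So $L_X$ contains $K_{m\times m}$, a contradiction. ∎

We finish by applying Lemma 8 with $\mu=\theta$. Let $c\ge1$ be a Chudnovsky–Scott–Seymour constant valid for all pairs $(2T_h,K_{m\times m})$ with $1\le h\le\ell$. Put
$$\delta(\varepsilon)=\frac{(\varepsilon/c)^\ell}{b+1}.$$
Let $L$ be a link, and let $U\subseteq V(L)$ satisfy $\theta(U)\ge1/\delta(\varepsilon)$. Suppose that no $W\subseteq U$ with $\theta(W)\ge\delta(\varepsilon)\theta(U)$ is $\varepsilon$-sparse in $L$.

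We construct sets $U=U_\ell\supseteq\dots\supseteq U_1$ such that $L[U_h]$ is $T_h$-free and
$$\theta(U_h)\ge(\varepsilon/c)^{\ell-h}\theta(U)>b.\tag{3}$$
The set $U_\ell$ qualifies by Lemma 11. Given $U_{h+1}$ with $h\ge1$, our assumption gives $w\in U_{h+1}$ with
$$\theta(N_L(w)\cap U_{h+1})>\varepsilon\,\theta(U_{h+1}).$$
This neighbourhood contains neither $2T_h$ nor $K_{m\times m}$. Partition it by the Chudnovsky–Scott–Seymour theorem, and let $U_h$ be a part with largest $\theta$. Then (3) holds. In particular $U_h$ is not a single vertex, and by Lemma 9 it includes a stable $m$-set of $L$. The anticomponents of $K_{m\times m}$ are stable $m$-sets, so $L[U_h]$ must be $T_h$-free.

But a $T_1$-free graph has no vertices, contradicting (3). So the hypothesis of Lemma 8 holds, and $\theta(G)$ is bounded in terms of $k,a,m$. ∎

## 7. Proof of Theorem 2

**Lemma 12.** *For each $k$ there is $m$ such that every clique-friendly $k$-graph with a link containing $K_{m\times m}$ has $\alpha\ge a_k$.*

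*Proof.* For $k=3$, an induced four-cycle in a link is independent by Lemma 5(ii), as observed in [1].

Let $k\ge4$, and order the parts of $K_{m\times m}$. The *type* of a $k$-set is the sequence of its nonzero intersection sizes with the parts, in order. If $m$ is large, there are $k$-element subsets $A_1,\dots,A_k$ of distinct parts, in order, on whose union being an edge depends only on the type. To obtain them, fix a large number of parts and apply the product Ramsey theorem to each vector of intersection sizes. Then apply Ramsey's theorem to the indices of the parts, once for each type.

By Lemma 5(ii), the types $(2,1,\dots,1)$ and $(1,\dots,1,2)$ are non-edges. It follows that
$$\text{the types }(k-2,1,1)\text{ and }(1,1,k-2)\text{ are non-edges.}\tag{4}$$
Indeed, suppose $(k-2,1,1)$ is an edge type. Take a $(k-2)$-set $Y\subseteq A_1$ and a transversal $Q$ of $A_2,\dots,A_k$. Then $Q$ is a clique of $L_Y$, so $Y\cup Q$ is a clique by Lemma 5(i). But it includes a set of type $(2,1,\dots,1)$. The other case is symmetric.

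Form $I$ from $\lceil(k-1)/2\rceil$ vertices of $A_1$ and $\lfloor(k-1)/2\rfloor$ vertices of each of $A_2,\dots,A_{k-1}$. Then $|I|=a_k$. Suppose $S\subseteq I$ is an edge. It meets at least three parts, and it has two vertices $u,v$ in some $A_i$.

Put $Y=S\setminus\{u,v\}$. Since edges depend only on type, $A_i\setminus Y$ is a clique of $L_Y$. So $S\cup A_i$ is a clique of $G$. By (4), $S$ meets at most one part on each side of $A_i$. Thus $S$ meets exactly three parts, with $A_i$ in the middle.

This applies to every part in which $S$ has two vertices. Hence $S$ has type $(1,k-2,1)$, with $i>1$. That is impossible, since $\lfloor(k-1)/2\rfloor<k-2$. So $I$ is independent. ∎

Lemma 12 and Theorem 3 prove the first assertion of Theorem 2. Construction A with $d=2$ and Construction B have $\alpha\le a_k$ and unbounded $\theta$. By the first assertion, they have $\alpha=a_k$ for large $q$. ∎

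## 8. Proof of Theorem 4

The examples are given by Construction A. For the upper bound, we prove by induction on $d\ge0$ that there is $M_d\ge1$ such that every $C_\omega$-perfect 3-graph with $\alpha<2^{d+1}$ satisfies
$$|V(G)|\le M_d\,\omega(G)^d.\tag{5}$$
For $d=0$ there is at most one vertex, so take $M_0=1$.

Let $d\ge1$, and put $s=2^d$, $q=\omega(G)\ge1$ and $\Lambda=M_{d-1}q^d$. Fix a link $L$. Call an $s$-set *good* if it is stable in $L$ and independent in $G$. We need two facts.

1. *Every set of more than $\Lambda$ vertices of $L$ includes a good set.* By (1), $L$ is $q$-colourable. So the set includes a stable set $I$ with $|I|>M_{d-1}q^{d-1}$. By induction, $\alpha(G[I])\ge s$.

2. *No two good sets $A,B$ are completely joined in $L$.* Otherwise every triple of $A\cup B$ meeting both sets induces $K_3^-$ in $L$. By Lemma 5(ii), $A\cup B$ is then an independent set of size $2^{d+1}$.

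We verify the hypothesis of Lemma 8 for $\mu(U)=|U|/\Lambda$. Given $\varepsilon$, let $\rho$ be Rödl's constant for $C_5$ and $\varepsilon'=\min(\varepsilon,1/(4s))$. Put $\delta(\varepsilon)=\rho/(4s)$.

Let $U\subseteq V(L)$ satisfy $\mu(U)\ge1/\delta(\varepsilon)$. By Lemma 6, $L$ is $C_5$-free. So there is $W\subseteq U$ with
$$|W|\ge\rho|U|\ge4s\Lambda$$
on which $L$ or its complement has maximum degree at most $\varepsilon'|W|$.

Suppose it is the complement. By fact 1, $W$ includes a good set $A$. The number of common neighbours of $A$ in $W$ is at least
$$|W|-s-|W|/4\ge3s\Lambda-s>\Lambda.$$
These include another good set, contradicting fact 2. Hence $W$ is $\varepsilon$-sparse in $L$.

The function $\delta$ depends only on $d$. So Lemma 8 bounds $|V(G)|/\Lambda$ in terms of $d$, which proves (5).

It remains to bound $\theta$. For $d=1$, use Theorem 2. For $d\ge2$, remove maximum cliques one at a time, applying (5) to the remaining hypergraph. While the number of remaining vertices lies in $(u/2,u]$, each removed clique has at least $(u/(2M_d))^{1/d}$ vertices. So this phase uses at most $(2M_d)^{1/d}u^{1-1/d}$ cliques. Summing over $u=n,n/2,n/4,\dots$, where $n=|V(G)|$, gives
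$$\theta(G)=O_d(n^{1-1/d})=O_d\big(\omega(G)^{d-1}\big).\qquad∎$$
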